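# Modules with graded time scales make recall from a random state almost certain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that moderate modularity enlarges the basins of the patterns stored in a Hebbian network. We prove that modular wiring can give these basins essentially all of phase space. For any fixed number of patterns, we construct a tree of equal, weakly linked modules on which zero-temperature dynamics takes a random state to a stored pattern with probability arbitrarily close to one. Homogeneous random networks fail with a probability that is bounded below at every density. For three patterns and $M$ identical modules, we also prove that an intermediate modularity is optimal at low density $\rho$. The gain over the homogeneous network is of order $\sqrt\rho\,\log(1/\rho)$ when the ratio of inter- to intra-modular connectivity is $1/(M+1)$, where the modular and global modes are in resonance.

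---

Biological networks are commonly built from modules, groups of elements that interact much more with one another than with the rest [1,2]. In the cortex, different areas also work at different speeds [3]. Attractor networks [4] allow one to ask precisely what such an arrangement is good for. Hebbian learning creates stable mixtures of the stored patterns along with the patterns themselves [5,6], and these spurious states claim part of phase space. Known remedies use thermal noise [5], unlearning [7], analog neurons [8] or anti-Hebbian couplings between layers [9]. They alter the neurons or the synapses. Modular and hierarchical wiring alters neither, but it adds spurious states of its own, in which different modules hold different patterns [10–12].

Pradhan, Dasgupta and Sinha [13] found numerically that modularity can nevertheless help. In their random networks of $M$ identical modules, the basin volume of the stored patterns peaks when the ratio $r$ of inter- to intra-modular connectivity is near $1/(M-1)$. They attributed the peak to modules that converge early and then bias the others. An optimal modularity has also been observed in neural reservoirs [14]. Rigorous work on random initial states includes the dense random ferromagnet, which is the case of one pattern and one module [15]. We know of no proof that modularity enlarges the basins, and of no determination of how large wiring alone can make them.

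Here we address both questions, with the neurons, learning rule and dynamics of Ref. [13] unchanged. We first show that the basin volume can be brought arbitrarily close to its maximum value of one. Dense modules order sooner than sparse ones, so a chain of decreasing density passes a state from module to module. Side modules perturb this state on its way. The perturbations are strong enough to dismantle any mixture but too weak to dislodge a pattern. We then return to identical modules and prove, for three patterns, that an interior optimum exists. In sparse networks it is not at $1/(M-1)$.

The network has $M$ modules of $n$ neurons, with $N=Mn$. Neurons in modules $\alpha$ and $\beta$ are linked independently with probability $\rho_{\alpha\beta}=\rho_{\beta\alpha}\in[0,1)$, where $\rho_{\alpha\alpha}>0$. This defines a symmetric adjacency matrix $A$ with zero diagonal. The $p$ patterns assign to neuron $i$ an independent uniform vector $\xi_i\in\{\pm1\}^p$. Starting from uniformly random spins, each neuron is updated at rate one by

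$$\sigma_i\to\operatorname{sign}\sum_jA_{ij}(\xi_i\cdot\xi_j)\sigma_j ,\tag{1}$$

with ties broken at random. This is random sequential updating in continuous time.

Let $m^\alpha=n^{-1}\sum_{i\in\alpha}\xi_i\sigma_i$, and let $m$ be its average over modules. Fix a threshold $m_o\in[0.95,1)$. The basin volume $v_g$ is the probability that $\max_\mu|m_\mu|>m_o$ at all late times. We write $v^-$ and $v^+$ for its lower and upper limits as $n\to\infty$ with everything else fixed. The *uniform family* of Ref. [13] has $\rho_{\alpha\alpha}=\rho_i$, and $\rho_{\alpha\beta}=r\rho_i$ for $\alpha\ne\beta$. Its overall density is $\rho=\rho_i[1+(M-1)r]/M$, and $r=1$ gives the homogeneous network.

**Theorem 1.** *Let $p\ge3$ and $\delta>0$. There are $M$ and $(\rho_{\alpha\beta})$, with the modules linked as a tree and $\sum_{\beta\ne\alpha}\rho_{\alpha\beta}\le\delta\rho_{\alpha\alpha}$, such that the following holds for large $n$. With probability at least $1-\delta$, at least $(1-\delta)N$ neurons settle permanently in one stored pattern or its reverse. Hence the supremum of $v^-$ over modular networks is $1$.*

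*In contrast, the uniform family with $M\ge1$ modules has $v^+\le1-c(p,M)$ for all $r$ and $\rho$, where $c(p,M)>0$.*

**Theorem 2.** *Take the uniform family with $p=3$ and $M\ge2$. Put*

$$\varepsilon=\frac{1-r}{1+(M-1)r},\qquad\bar\varepsilon=\max(\varepsilon,\tfrac25),\qquad r_0=\frac1{M+1}.$$

*There are $c,C>0$ such that, for all small $\rho$, the limit $v(1)$ at $r=1$ exists and*

$$v^-(r_0)\ge v(1)+c\sqrt\rho\,\log(1/\rho),\tag{2a}$$

$$v^+(r)\le v(1)+C\rho^{1-\bar\varepsilon}\log(1/\rho)\qquad(r_0\le r\le1),\tag{2b}$$

$$v^+(0)<0.56<0.64<v(1).\tag{2c}$$

Since $\varepsilon=1/2$ at $r_0$, the bounds (2a) and (2b) have the same order there. They also show that any $r$ performing at least as well as $r_0$ satisfies $0<r\le r_0+O(1/\log(1/\rho))$.

Both theorems rest on the fact that the outcome is decided at times $t\sim n^{-1/2}$, when the overlaps are still microscopic. Equations for macroscopic overlaps are classical [16], and early times were used in Ref. [15]. Define

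$$f(y)=\operatorname{erf}(\sqrt\pi\,y/2),\qquad F(x)=\mathbb E[\xi f(\xi\cdot x)],\quad x\in\mathbb R^p,$$

with $\xi$ uniform on $\{\pm1\}^p$. The field $F$ commutes with signed permutations of the coordinates. It satisfies

$$0\preceq DF\preceq I,\qquad|F(x)|\le\min(1,|x|),\qquad F(x)=x+O(|x|^3),\qquad\|D^2F(x)\|\le C\min(1,|x|).$$

Here and below, $c$ and $C$ are positive constants that may change from line to line. With independent standard Gaussian vectors $G^\beta$, consider

$$\dot h^\alpha=\sum_\beta K_{\alpha\beta}F(h^\beta),\qquad h^\alpha(0)=\sum_\beta K_{\alpha\beta}G^\beta,\tag{3}$$

where

$$K_{\alpha\beta}=\sqrt{2/\pi}\,\rho_{\alpha\beta}/\Delta_\alpha,\qquad\Delta_\alpha^2=p\sum_\beta\rho_{\alpha\beta}(1-\rho_{\alpha\beta}).$$

A *target* is a pure vector $u=\pm e_\mu$, or a mixed vector $u=(\pm e_\lambda\pm e_\mu\pm e_\nu)/2$ with distinct indices. Every target has $|\xi\cdot u|\ge1/2$ and $u=\mathbb E[\xi\operatorname{sign}(\xi\cdot u)]$. Call a set $V$ of modules *almost closed* if

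$$\sum_{\beta\notin V}\rho_{\alpha\beta}\le\frac1{20p}\sum_{\beta\in V}\rho_{\alpha\beta}\qquad\text{for all }\alpha\in V.$$

Fix $Y$ with $\sqrt p\,(1-f(Y))<1/8$. Say that $u$ *captures* such a set $V$ if, at some time, all the margins $\operatorname{sign}(\xi\cdot u)\,\xi\cdot h^\alpha$ with $\alpha\in V$ exceed $Y$. In that case $|F(h^\alpha)-u|\le1-f(Y)$, so by (3) each margin grows at rate at least $\frac14\sum_{\beta\in V}K_{\alpha\beta}$. Capture is therefore permanent. It is an open condition on the initial data, and it implies $F(h^\alpha)\to u$ locally uniformly in those data.

**Lemma 1.** *Let $V$ be almost closed. The probability that every neuron $i$ in $V$ settles at $\operatorname{sign}(\xi_i\cdot u)$ has a lower limit at least equal to the probability that $u$ captures $V$ in (3).*

*Proof.* Put $Q^\alpha=\sqrt n\,m^\alpha$ and $s=\sqrt n\,t$. For $i\in\alpha$, the field in (1), divided by $\sqrt n$, equals

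$$\xi_i\cdot\sum_\beta\rho_{\alpha\beta}Q^\beta+\zeta_i,\qquad\zeta=n^{-1/2}\tilde A\sigma,\qquad\tilde A_{ij}=(A_{ij}-\rho_{\alpha(i)\alpha(j)})\,\xi_i\cdot\xi_j .$$

A symmetric $N\times N$ matrix with independent, centered, uniformly bounded entries has norm $O(\sqrt N)$ with probability tending to one [17]. Applying this once for each pattern gives $\|\tilde A\|\le C\sqrt n$.

Condition on the patterns and the initial spins. The $\zeta_i(0)$ obey the central limit theorem, and any two of them share only one entry of $A$. So the empirical law of $(\xi_i,\zeta_i(0))$ in module $\alpha$ tends to the product of the uniform law and $\mathcal N(0,\Delta_\alpha^2)$.

On a bounded interval of $s$ there are $O(\sqrt n)$ updates, so the norm bound gives $n^{-1}|\zeta(s)-\zeta(0)|^2=O(n^{-1/2})$. The drift of $Q^\alpha$ is therefore $F((KQ)^\alpha)+o(1)$, uniformly. Its martingale part has variance $O(n^{-1/2})$. By Gronwall's inequality, $Q$ converges in law to the solution of $\dot Q^\alpha=F((KQ)^\alpha)$, $Q(0)=G$. This is (3) with $h=KQ$.

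Fix a small $\eta$. If $u$ captures $V$, then for all large $s_0$ the limit process has $|Q^\alpha(s_0)-s_0u|<\eta s_0$ on $V$, and $|Q^\beta(s_0)|<2s_0$ for every $\beta$. By Fatou's lemma, it suffices to show that these inequalities in the finite network imply settling with probability $1-o(1)$.

Let $t_0=s_0/\sqrt n$ and $\vartheta(t)=1-e^{-t}$. Let $I^\alpha$ be the average over module $\alpha$ of $\xi_i$ times the sign of the field, so that $|I^\alpha|\le1+o(1)$. On any bounded interval $[t_0,t_1]$,

$$m^\alpha(t)=e^{t_0-t}m^\alpha(t_0)+\int_{t_0}^te^{t'-t}I^\alpha\,dt'+o(\vartheta(t)).\tag{4}$$

The error is a martingale term of variance $O(t/n)$, and Doob's inequality on dyadic intervals makes the estimate uniform. In particular $|m^\beta|\le3\vartheta$ for all $\beta$.

As long as $|m^\alpha-\vartheta u|\le2\eta\vartheta$ on $V$, the first term of the field in $V$ has the sign of $\xi_i\cdot u$ and modulus at least $cs_0$. Since $|\zeta|^2\le Cn$ for every configuration, $I^\alpha=u+O(s_0^{-2})+o(1)$. For large $s_0$, Eq. (4) then shows that $|m^\alpha-\vartheta u|\le2\eta\vartheta$ persists up to $t_1=\log(1/\eta)$. Each wrong neuron lowers $u\cdot m^\alpha$ by at least $1/n$, so only $O(\eta n)$ neurons of $V$ are wrong at $t_1$.

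Finally, put $\rho_V=\sum_{\beta\in V}\rho_{\alpha\beta}$. By Hoeffding's inequality, the target configuration on $V$ gives every neuron of $\alpha\in V$ a correctly signed field of size at least $(\frac12-o(1))n\rho_V$. The other modules change this by at most $(\frac1{20}+o(1))n\rho_V$, and the wrong neurons by $O(\eta n)$. For small $\eta$, all later updates in $V$ are therefore correct. ∎

This already gives the second part of Theorem 1. In the uniform family $K=kP$, with $P$ a stochastic matrix, and we absorb $k$ into the time. Let $\varphi_s$ be the flow of $\dot x=F(x)$. For a mixed target $u$ we have $\varphi_s(ku)=a(s)u$, where $\dot a>0$ and $\dot a=a+O(a^3)$. So there is a time at which $a\ge4Y$ and $ke^s\le Ca$, with $C$ independent of $k$.

If $|G^\beta-u|<\eta$ for all $\beta$, the Lipschitz bound on $F$ gives $|h^\alpha-au|\le\eta ke^s\le C\eta a$ at that time. For a small $\eta=\eta(p)$, the mixture $u$ then captures the whole network. This event has a positive probability depending only on $p$ and $M$, and by Lemma 1 it leads to overlap $1/2$.

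To build a network that avoids mixtures, we need a lower bound on the basin of a pattern that does not deteriorate with $p$. Write $x=(x_1,x_\perp)$.

**Lemma 2.** *The cones*

$$\mathcal C_1=\{x_1>0,\ |x_\perp|\le x_1/\sqrt6\},\qquad\mathcal C_2=\{x_1>|x_2|+|x_3|,\ x_4=\dots=x_p=0\}$$

*are forward invariant under $\varphi_s$, and $e_1$ captures every orbit in them.*

*Proof.* In $\mathcal C_2$, take $x_2,x_3\ge0$ and put $z=x_1-x_2-x_3$. Concavity of $f$ on $[0,\infty)$ gives

$$4\dot z=3f(z)+f(z+2x_2)+f(z+2x_3)-f(z+2x_2+2x_3)\ge4f(z).$$

Hence the smallest margin $z$ increases to infinity.

In $\mathcal C_1$, put $\lambda=|x_\perp|/x_1$, which we may assume positive, and $Z=\xi_\perp\cdot x_\perp/x_1$. The variable $Z$ is symmetric, with $\mathbb EZ^2=\lambda^2$ and $\mathbb EZ^4\le3\lambda^4$. With $f_1(y)=f(x_1y)$,

$$\dot x_1=\mathbb Ef_1(1+Z)\ge\frac{f(x_1)}4,\qquad\frac{d\log\lambda}{ds}=-\frac{J(f_1)}{x_1\lambda^2},\qquad J(\psi)=\mathbb E[(\lambda^2-Z)\psi(1+Z)].$$

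Let $\psi_c(y)=\max(-c,\min(y,c))$. Then $f_1=\int_0^\infty\psi_c\,(-f_1''(c))\,dc$, with a positive weight. So it suffices to bound $J(\psi_c)$.

For $c\le1$, averaging over the sign of $Z$ gives

$$J(\psi_c)/c=\lambda^2-\mathbb E[(\lambda^2+|Z|)q],\qquad q=\frac{c-\psi_c(1-|Z|)}{2c}.$$

We have $q\le|Z|/2$ when $|Z|\le1$, and $q\le1$ always. Also $(\lambda^2+y)(1-y/2)\le(1+\lambda^2)/2$ for $y\ge1$. Using $\mathbb E|Z|\le\lambda$ and $\mathbb P(|Z|>1)\le3\lambda^4$, we obtain

$$J(\psi_c)/c\ge\tfrac12\lambda^2(1-\lambda-3\lambda^2-3\lambda^4)\ge0.004\,\lambda^2\qquad\text{for }\lambda^2\le1/6.$$

For $c>1$, subtract the identity function, for which $J=0$, and discard a nonnegative term. This gives

$$J(\psi_c)\ge\tfrac12\mathbb E[(|Z|-\lambda^2)(|Z|-c+1)_+].$$

If $c-1\ge\lambda^2$, the integrand is nonnegative. Otherwise it is at least $Z^2-2\lambda^2|Z|$, whose mean is at least $\lambda^2-2\lambda^3>0$.

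Integrating over $c$ yields

$$\frac{d\log\lambda}{ds}\le-0.004\,\frac{f(x_1)-x_1f'(x_1)}{x_1}<0.$$

Since $x_1\to\infty$ and $x_1\le x_1(0)+s$, it follows that $\lambda\to0$, and the orbit is captured. ∎

We next describe what a fast module transmits to a slower one. The limit $\Psi(b)=\lim_{s\to\infty}\varphi_s(e^{-s}b)$ exists, because successive terms at integer times differ by $O(e^{-2s})$. The map $\Psi$ is 1-Lipschitz, and $\Psi(b)=b+O(|b|^3)$. The curve $\Psi(e^sb)$ is the orbit that leaves the origin along $b$. For $0<\gamma<1/3$, define

$$T(b)=\gamma\int_{-\infty}^\infty e^{-\gamma s}F(\Psi(e^sb))\,ds .$$

This map is continuous and commutes with signed permutations, so it creates no new nonzero coordinates. From the definition and $|F(\Psi(e^sb))|\le\min(1,e^s|b|)$,

$$T(\lambda b)=\lambda^\gamma T(b)\quad(\lambda>0),\qquad|T(b)|\le\frac{|b|^\gamma}{1-\gamma}.\tag{5}$$

Two further facts hold as $\gamma\to0$, when the range $s<0$ contributes only $O(\gamma)$.

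- If $u$ captures $\Psi(e^sb)$, then $T(b)\to u$, locally uniformly in $b$.
- For $|b|\le2$, among any four coordinates of $T(b)$ one has modulus at most $3/8+o(1)$. Among any three, one has modulus at most $1/2+o(1)$.

The second fact follows from $\sum_{\mu\in\mathcal J}|F_\mu|\le\mathbb E|\sum_{\mu\in\mathcal J}\xi^\mu|=3/2$, valid for index sets $\mathcal J$ of size three or four.

For each pure $u$, let $\mathcal B_u$ be the closed ball of radius $1/\sqrt7=0.3779\ldots$ about $u$. The ball $\mathcal B_{e_1}$ lies in $\mathcal C_1$. The construction works because $1/\sqrt7>3/8$. The comparison of entry and escape probabilities below is in the spirit of Refs. [18,19].

**Lemma 3.** *Let $\gamma$ be sufficiently small, depending on $p$, and let $\delta>0$. There are $\theta>0$ and $L$ such that the sequence*

$$b_0=0,\qquad b_\ell=T(b_{\ell-1})+\mathbf 1_{\ell\le L}\,T(\theta G_\ell),\tag{6}$$

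*with independent standard Gaussian $G_\ell$, stays in a single ball $\mathcal B_u$ for all $\ell\ge L$ with probability at least $1-\delta/2$.*

*Proof.* Call the kick $T(z)$ *small* if $|z|^\gamma\le0.377$. By (5), steps with small kicks preserve the region $|b|\le2$. They also preserve each $\mathcal B_u$, since Lemma 2 shows that $T(\mathcal B_u)$ lies within $o(1)$ of $u$.

We claim that from any $|b|\le2$, some $p$ kicks with $|z|^\gamma<0.376$ lead to the interior of a ball.

If $T(b)$ has four or more nonzero coordinates, one of them has modulus at most $3/8+o(1)$. By (5), and since $T(e_\mu)=(1+o(1))e_\mu$, an allowed kick along that axis cancels it exactly. After at most $p-3$ steps, we may therefore assume by symmetry that

$$T(b)=(x_1,x_2,x_3,0,\dots,0),\qquad x_1\ge x_2\ge x_3\ge0,\qquad x_3\le\tfrac12+o(1).$$

Now take $|z|^\gamma=3/8$. If $x_3<3/16$, choose $z$ along $e_1$, so that the kick is $\frac38e_1+o(1)$. Otherwise choose $z$ along $(1,-1,-1,0,\dots,0)$, so that the kick is $\frac3{16}(1,-1,-1,0,\dots,0)+o(1)$. In both cases the new state lies in $\mathcal C_2$, and its first coordinate exceeds the sum of the moduli of the others by at least $1/16-o(1)$. It thus lies in a fixed compact subset of $\mathcal C_2$. One further step with zero kick brings it within $o(1)$ of $e_1$, which proves the claim.

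Fix $\gamma$ small enough for these steps and for $2p\,(0.376)^{2/\gamma}<(0.377)^{2/\gamma}$. By continuity and compactness, the successful choices of the $p$ vectors $z$ contain a ball whose radius is independent of $b$. For $\theta\le1$, each block of $p$ steps therefore reaches some $\mathcal B_u$ with probability at least

$$q=c\exp\!\big[-p\,(0.376)^{2/\gamma}/2\theta^2\big].$$

A given kick fails to be small with probability at most

$$q'=2^{p/2}\exp\!\big[-(0.377)^{2/\gamma}/4\theta^2\big].$$

Take $L=p\lceil q^{-1}\log(4/\delta)\rceil$. The failure probability is then at most $\delta/4+Lq'$. Since $q'/q\to0$ as $\theta\to0$, a small $\theta$ completes the proof. ∎

*Proof of the first part of Theorem 1.* We realize (6) with symmetric links. Take backbone modules $B_1,\dots,B_{L'}$ and side modules $S_1,\dots,S_L$, with $L'$ so large that $(L'-L+1)/(L'+L)\ge1-\delta$. The *parents* of $B_\ell$ are $B_{\ell-1}$ and $S_\ell$, whenever these exist.

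For a small $\rho_*$, give $B_\ell$ the internal density $\gamma^{2\ell}\rho_*$, and give $S_\ell$ the internal density $\gamma^{2\ell-2}\rho_*$. Put $\omega_\alpha=(2\rho_{\alpha\alpha}/\pi p)^{1/2}$. Define a scale $\kappa_\alpha$, equal to $\rho_*^{1/3}$ for backbone modules and to $\omega_\alpha/\theta$ for side modules. Link a parent $\beta$ to its child $\alpha$ with probability

$$\rho_{\alpha\beta}=\rho_{\alpha\alpha}\,\kappa_\alpha\kappa_\beta^{-\gamma},\tag{7}$$

and add no other links. We fix the Gaussian vectors in (3) and let $\rho_*\to0$.

All the ratios $\chi_{\alpha\beta}=\rho_{\alpha\beta}/\rho_{\alpha\alpha}$ with $\beta\neq\alpha$ are $O(\rho_*^{1/3-\gamma/2})$. Every set of modules is therefore almost closed, and the bound on inter-modular links in the theorem holds.

Measure the time of module $\alpha$ in units of $1/K_{\alpha\alpha}$. Since $K_{\alpha\alpha}=\omega_\alpha(1+O(\rho_*^{1/3-\gamma/2}))$, a child runs at $\gamma$ times the rate of its parents, up to an error that is a positive power of $\rho_*$. This error changes $\kappa_\beta^\gamma$ only by a factor $1+o(1)$, and we suppress it. In the time of module $\alpha$, Eq. (3) becomes

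$$\dot h^\alpha=F(h^\alpha)+\sum_{\beta\ne\alpha}\chi_{\alpha\beta}F(h^\beta).\tag{8}$$

The ratio $h^\alpha(0)/\kappa_\alpha$ tends to $0$ on the backbone. On $S_\ell$ it tends to $\theta G_\ell$, where $G_\ell$ is the Gaussian vector of that module.

Let $W_\alpha=\sup_{s\ge0}e^{-s}|h^\alpha(s)|/\kappa_\alpha$, which is finite because $F$ is bounded. Equation (8) gives

$$\kappa_\alpha W_\alpha\le|h^\alpha(0)|+\sum_{\beta\ne\alpha}\chi_{\alpha\beta}\int_0^\infty e^{-s}|F(h^\beta)|\,ds .$$

For a parent $\beta$, we have $|F(h^\beta)|\le\min(1,\kappa_\beta W_\beta e^{s/\gamma})$. By (7), its term is at most $\kappa_\alpha W_\beta^\gamma/(1-\gamma)$.

For a child $\beta$, we have $|F(h^\beta)|\le\kappa_\beta W_\beta e^{\gamma s}$. Its term is $o(\kappa_\alpha)W_\beta$, because

$$\chi_{\alpha\beta}\kappa_\beta/\kappa_\alpha=\gamma^2\kappa_\beta^2\kappa_\alpha^{-1-\gamma}=O(\rho_*^{1/6-\gamma/2}).$$

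So $W=\max_\alpha W_\alpha$ obeys $W\le C+CW^\gamma+o(1)W$. It therefore stays bounded, and feedback from children is negligible.

We now show by induction along the tree that, locally uniformly in $s$,

$$h^\alpha\big(s+\log(1/\kappa_\alpha)\big)\to\Psi(e^sb_\alpha),\tag{9}$$

where $b_\alpha=\theta G_\ell$ for $S_\ell$ and $b_\alpha=b_\ell$ for $B_\ell$. If (9) holds for a parent $\beta$, then a change of variable, Eq. (7) and dominated convergence give

$$\kappa_\alpha^{-1}\chi_{\alpha\beta}\int_0^\infty e^{-s}F(h^\beta)\,ds\to T(b_\beta).$$

Apply variation of constants to (8), using $|F(h^\alpha)-h^\alpha|\le C(\kappa_\alpha We^s)^3$. For fixed $s_1$, this gives

$$h^\alpha\big(\log(1/\kappa_\alpha)-s_1\big)=e^{-s_1}\big[b_\alpha+O(e^{-2s_1})+o(1)\big].$$

On bounded intervals after that time, the coupling term in (8) is $o(1)$. Letting $\rho_*\to0$ and then $s_1\to\infty$ proves (9).

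On the event of Lemma 3, Eq. (9) and Lemma 2 show that, for small $\rho_*$, the same pure $u$ captures each of $B_L,\dots,B_{L'}$. Capture is permanent, so $u$ captures their union. By Fatou's lemma, this has probability greater than $1-\delta$ for a sufficiently small fixed $\rho_*$. Lemma 1, summed over the pure targets, finishes the proof. ∎

We turn to identical modules and take $p=3$. Here the mechanism is different. Near the boundary between the basins of a pattern and a mixture, differences between modules push the average state toward the pattern. At $\varepsilon=1/2$ this push grows at exactly the rate of the instability of the boundary, so its effect accumulates.

In the uniform family, $P_{\alpha\beta}=\varepsilon\delta_{\alpha\beta}+(1-\varepsilon)/M$. Let an overbar on a module variable denote its average over modules. Put $H=\overline h$, $d^\alpha=h^\alpha-H$ and $D^2=\overline{|d|^2}$. After absorbing $k$ into the time,

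$$\dot H=\overline{F(h)},\qquad\dot d^\alpha=\varepsilon\big(F(h^\alpha)-\dot H\big).\tag{10}$$

Initially $H(0)\sim\mathcal N(0,\tau^2I)$, with $\tau^2=(2\rho/3\pi)(1+O(\rho))$. The vectors $d^\alpha(0)=\varepsilon\sqrt M\,\tau\,(G^\alpha-\overline G)$ are independent of $H(0)$.

We compare $H$ with the homogeneous orbit $X(s)=\varphi_s(H(0))$. Changing $r$ changes the law of $H(0)$ by only $O(\rho)$ in total variation. Until the final paragraph of the proof we assume $\varepsilon\le1/2$.

Use the coordinates

$$z=\xi_0\cdot x,\quad\xi_0=(1,-1,-1),\qquad y_1=x_1-x_2+x_3,\quad y_2=x_1+x_2-x_3,\quad y_3=x_1+x_2+x_3,$$

and let $w$ be the component of $x$ orthogonal to $\xi_0$. Call the convex set $\{\min_iy_i\ge R\}$ the *channel*. For large $R$, each $y_i$ grows at rate at least $1/3$ there, both under $\varphi_s$ and under (10) once all modules have entered.

At time $s$ after entry, $F$ equals $g(z)\xi_0/3$, plus a constant vector orthogonal to $\xi_0$, plus a remainder. Here $g(z)=(3f(z)+1)/4$. The remainder and its first three derivatives are bounded by $\nu e^{-s}$, where $\nu\to0$ as $R\to\infty$. The function $g$ has a unique zero $z_*<0$, at which

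$$\Lambda=g'(z_*)\in(0,3/4),\qquad g''(z_*)>0.$$

We choose $\eta$ small, then $\Gamma$ large, and then $R$ large. If all modules are in the channel with $z-z_*\ge\eta/4$, then $z\to\infty$ in each and $e_1$ captures the network. If all have $z-z_*\le-\eta/4$, then $(1,1,1)/2$ captures it. We call these outcomes *pure* and *mixed*.

By connectedness, each segment $\{|z-z_*|\le\eta/4,\ w\text{ fixed}\}$ in the channel contains a point $z=\hat z(w)$ whose orbit $X_*$ keeps $|z-z_*|\le\eta/4$ forever. Integrating the unstable $z$ equation back from infinity gives $|z(X_*)-z_*|\le C\nu e^{-s}$.

For a solution of (10) in the channel, put

$$a=z(H)-z(X_*),\qquad a_\perp=|w(H)-w(X_*)|,\qquad D_z^2=\overline{(\xi_0\cdot d)^2},\qquad\mathcal E=|a|+D+\nu e^{-s}.$$

Since $\overline d=0$, Taylor expansion for $|a|,D\le1$ gives

$$\begin{aligned}
\dot a&=\Lambda a+\tfrac12g''(z_*)D_z^2+O\big(\mathcal E(|a|+D^2)+\nu e^{-s}a_\perp\big),\\
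|\dot a_\perp|&\le C\nu e^{-s}(|a|+a_\perp+D^2),\\
(D^2)^{\displaystyle\cdot}&\le(\Lambda+C\mathcal E)D^2,\\
(D_z^2)^{\displaystyle\cdot}&=2\varepsilon\Lambda D_z^2+O(\mathcal ED^2).
\end{aligned}\tag{11}$$

The constants in (11) do not depend on $\eta$, $\Gamma$ or $R$.

**Lemma 4.** *Suppose that $a_\perp\le|a|\le\eta$ and $a\ne0$ at some time. If $a\ge\Gamma D^2$, the outcome is pure. If $-a\ge\Gamma D^2\log(1/|a|)$, it is mixed.*

*Proof.* In the first case, drop the positive $D_z^2$ term in (11). As long as $a_\perp\le a\le\eta$ and $D^2\le2a/\Gamma$, we have $\dot a\ge(\Lambda-C\mathcal E)a\ge\Lambda a/2$. Hence $\int\mathcal E\,ds\le C(\sqrt\eta+\nu)$. The ratio $D^2/a$ therefore grows by a factor less than two, and $a_\perp$ grows more slowly than $a$. The assumed bounds thus persist until $a=\eta$. At that time $|\xi_0\cdot d^\alpha|\le\sqrt{3M}\,D\le\eta/2$, so every module has $z-z_*\ge\eta/4$.

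In the second case, the $D_z^2$ term lowers the growth rate of $|a|$ by at most $CD^2/|a|$. It acts for a time at most $(2/\Lambda)\log(1/|a_0|)$, where $a_0$ is the starting value. While $D^2/|a|$ is below twice its allowed starting value, this adds at most $C/\Gamma$ to the growth of $\log(D^2/|a|)$. The same argument then applies. ∎

Taking $D=a_\perp=0$ shows that $\hat z(w)$ is unique. It separates the pure from the mixed homogeneous orbits.

*Proof of Theorem 2.* We first bound the probability that $X$ and the modular system have different outcomes. The properties of $F$ give $\dot D\le\varepsilon D$ and

$$\tfrac d{ds}|H-X|\le|H-X|+C\min\big(1,|X|+|H-X|+D\big)D^2 .$$

Suppose $|X(0)|\le e^{-j}$ with $j\ge0$, and suppose $U=D(0)^2e^{2\bar\varepsilon j}\le1$. For $s\le j$ we have $|X|\le e^{s-j}$ and $D^2\le Ue^{2\bar\varepsilon(s-j)}$. Since $1<3\bar\varepsilon\le3/2$, Gronwall's inequality gives

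$$|H-X|\le CUe^{s-j}\quad(s\le j),\qquad|H-X|+D^2\le\Theta:=C(1+l)e^lU\quad(s=j+l).\tag{12}$$

By symmetry, assume that $X$ lies in the invariant chamber $x_1\ge x_2\ge x_3\ge0$. There $|z|\le y_1\le y_2\le y_3$, so

$$\dot y_1=\tfrac14\big[f(z)+3f(y_1)-f(y_2)+f(y_3)\big]\ge\tfrac12f(y_1).$$

Partition the initial points into cells labelled by integers $j,l\ge0$. In cell $(j,l)$, we have $e^{-j-1}<|X(0)|\le e^{-j}$, and $l$ is the least integer with $y_1(j+l)\ge R+2$. The points not covered have probability $O(\tau^2)$.

The divergence of $F$ is $\frac34[f'(z)+\sum_if'(y_i)]$. It is at least $3-C|X|^2$, and also at least $\frac32f'(y_1)$. Moreover,

$$\int_j^{j+l}\big(1-f'(y_1)\big)\,ds\le\int_0^{R+4}\frac{2(1-f'(y))}{f(y)}\,dy<\infty .$$

By Liouville's formula, $\varphi_{j+l}$ has Jacobian at least $ce^{3j+3l/2}$ on the cell. It maps the cell into the ball of radius $1+l$.

Suppose that $X$ has a pure outcome and that $\Theta$ is below a small constant. If $|z(X)-z_*|>\eta/2$ at time $j+l$, all modules already lie on the pure side. Otherwise, apply Lemma 4 with $X_*$ starting at the same $w$ as $X(j+l)$. The modular outcome is then pure unless $|z(X)-\hat z(w)|\le C\Theta$.

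The exceptional values of $X(j+l)$ thus have volume at most $C(1+l)^3\Theta$. For larger $\Theta$, including the case $U>1$, this bound holds for the whole ball. Given $d(0)$, the probability of an exception is therefore at most $O(\tau^2)$ plus

$$C\sum_{j,l}\tau^{-3}\exp\!\Big(-\frac{e^{-2j-2}}{2\tau^2}\Big)e^{-3j-3l/2}(1+l)^4e^l\,D(0)^2e^{2\bar\varepsilon j}\le CD(0)^2\tau^{-2\bar\varepsilon}.$$

Since $\mathbb ED(0)^2\le C\tau^2$,

$$\mathbb P(X\text{ pure, modular outcome not pure})\le C\rho^{1-\bar\varepsilon}.\tag{13}$$

For mixed $X$, the second criterion of Lemma 4 applies unless $|z(X)-\hat z(w)|\le C(\Theta+\rho)\log(1/\rho)$. The same sum gives

$$\mathbb P(X\text{ mixed, modular outcome not mixed})\le C\rho^{1-\bar\varepsilon}\log(1/\rho).\tag{14}$$

The graph of $\hat z$ has zero volume, so $X$ is almost surely pure or mixed. By Lemma 1, the limit $v(1)$ exists and equals the probability that $X$ is pure at $r=1$. Equation (14) and Lemma 1 then prove (2b).

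Now set $\varepsilon=1/2$ and write $\mathcal L=\log(1/\tau)$. We exhibit a gain that exceeds the loss (13) by a factor of order $\mathcal L$. Suppose that on entry to the channel

$$D^2\le\tau\le D_z^2,\qquad a_\perp\le C\tau,\qquad|a|\le c_1\tau\mathcal L,\tag{15}$$

where $c_1$ is a small constant. Follow (11) up to the time $s_1=\mathcal L/2\Lambda$.

As long as $|a|+a_\perp\le\tau\mathcal L^2e^{\Lambda s}$ and $D^2\le2\tau e^{\Lambda s}$, we have $\int\mathcal E\,ds\le\nu+o(1)$. The last two lines of (11) then preserve the bound on $D^2$ and give $D_z^2\ge\frac12\tau e^{\Lambda s}$. The first two lines give $|a|+a_\perp\le C\tau\mathcal Le^{\Lambda s}$, so the assumed bounds persist. Integrating the first line,

$$e^{-\Lambda s_1}a(s_1)\ge\Big[\frac{g''(z_*)}{8\Lambda}-c_1-C\nu-o(1)\Big]\tau\mathcal L .$$

For small $c_1$ and $\nu$, it follows that $c\sqrt\tau\,\mathcal L\le a(s_1)\le\eta$. At the same time $D^2\le2\sqrt\tau$, and $a_\perp=O(\tau\mathcal L)$ because $\Lambda<1$. By Lemma 4, condition (15) leads to a pure outcome, whatever the initial sign of $a$.

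It remains to bound from below the probability that (15) holds while $X$ is mixed. Fix a cylinder $\mathcal O=\{|z-z_*|<\eta/2,\ w\text{ in a disc}\}$ inside $\{\min_iy_i\ge R+2\}$, and let $j=\lceil\mathcal L\rceil$.

Backward orbits from $\mathcal O$ approach the origin like $e^{-s}$, because $x\cdot F(x)>0$ for $x\ne0$ and $F(x)=x+O(|x|^3)$. Thus $X(j)\in\mathcal O$ implies $|X(0)|\le C\tau$. The Jacobian of $\varphi_j$ is at most $e^{3j}$, so the density of $X(j)$ on $\mathcal O$ is bounded below. With probability at least $c\tau\mathcal L$, therefore,

$$X(j)\in\mathcal O,\qquad-\tfrac12c_1\tau\mathcal L<z(X(j))-\hat z(w)<0 .$$

All these orbits are mixed.

Along them, $\int_0^j\|DF(X)-I\|\,ds\le C$. So the propagator of $\dot d=\frac12DF(X)d$ up to time $j$ is $e^{j/2}$ times a bounded matrix with bounded inverse. The Gaussian vector $d(0)/\tau$ is independent of $X$ and nondegenerate on $\{\overline d=0\}$. With conditional probability at least $c$, the linearized $d(j)$ therefore has $D^2\le0.9\tau$ and $D_z^2\ge1.1\tau$. These conditions are compatible, since $D_z^2=3D^2$ when every $d^\alpha$ is parallel to $\xi_0$.

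On this event $D(0)\le C\tau$. The estimate (12), with a larger constant, gives $|H-X|\le C\tau e^{s-j}$. The nonlinear correction to $d(j)$ has relative size at most $C\int_0^j(|H-X|+D)\,ds=O(\sqrt\tau)$. Hence (15) holds at time $j$, and

$$\mathbb P(X\text{ mixed, modular outcome pure})\ge c\tau\mathcal L .$$

Together with (13) and Lemma 1, this proves (2a).

Finally we prove (2c). The cone $\mathcal C_2$ is a square pyramid of solid angle $4\arcsin(1/3)$, and it has six disjoint images under the symmetries. Lemma 2 therefore gives $v(1)\ge(6/\pi)\arcsin(1/3)>0.64$. At $r=0$, the vectors $m^\alpha(t)$ are independent and symmetric given the graph and the patterns, and $|m^\alpha|^2\le1+o(1)$. So $\mathbb E|m(t)|^2\le(1+o(1))/M$ at all times. Markov's inequality gives $v^+(0)\le1/(Mm_o^2)<0.56$. ∎

In summary, modular wiring can make the basins of the stored patterns fill almost all of phase space, without noise, asymmetric links or any change in the Hebbian rule. Spurious states remain stable, but a random state almost never reaches one on the scale of the whole network. The construction makes exact the suggestion of Ref. [13] that early modules guide later ones. For identical modules, the advantage over homogeneous wiring is now a theorem for three patterns, and its size at $r=1/(M+1)$ is explained by a resonance.

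The results have limits. They take $N\to\infty$ at fixed $p$ and fixed densities. The tree of Theorem 1 has very many modules with widely different degrees, and we have not tried to make it economical. The constant $c(p,M)$ is not claimed to be uniform in $M$. Theorem 2 concerns small $\rho$ and bounds the optimum rather than locating it, so it does not conflict with the simulations of Ref. [13] at $\rho\approx0.12$. Natural next steps are to find how few modules suffice for near-certain recall, to let $p$ grow with $N$, and to extend the resonance analysis beyond three patterns.

---

[1] L. H. Hartwell, J. J. Hopfield, S. Leibler and A. W. Murray, Nature **402**, C47 (1999).

[2] E. Bullmore and O. Sporns, Nat. Rev. Neurosci. **10**, 186 (2009).

[3] J. D. Murray *et al.*, Nat. Neurosci. **17**, 1661 (2014).

[4] J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).

[5] D. J. Amit, H. Gutfreund and H. Sompolinsky, Phys. Rev. A **32**, 1007 (1985).

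[6] V. Gayrard, arXiv:2504.04879.

[7] J. J. Hopfield, D. I. Feinstein and R. G. Palmer, Nature **304**, 158 (1983).

[8] Y. Roudi and A. Treves, arXiv:cond-mat/0302029.

[9] E. Agliari, A. Alessandrelli, A. Barra, M. S. Centonze and F. Ricci-Tersenghi, arXiv:2501.16789.

[10] D. O'Kane and A. Treves, J. Phys. A **25**, 5055 (1992).

[11] A. M. Dubreuil and N. Brunel, J. Comput. Neurosci. **40**, 157 (2016).

[12] E. Agliari, A. Barra, A. Galluzzi, F. Guerra, D. Tantari and F. Tavani, arXiv:1407.5176.

[13] N. Pradhan, S. Dasgupta and S. Sinha, EPL **94**, 38004 (2011); arXiv:1101.5853.

[14] N. Rodriguez, E. Izquierdo and Y.-Y. Ahn, arXiv:1706.06511.

[15] R. Gheissari, C. M. Newman and D. L. Stein, arXiv:1707.08875.

[16] A. C. C. Coolen and Th. W. Ruijgrok, Phys. Rev. A **38**, 4253 (1988).

[17] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Sec. 4.4.

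[18] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1984).

[19] G. Ellison, Rev. Econ. Stud. **67**, 17 (2000).
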